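\documentclass[10pt,leqno,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,cite,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\rn{\mathbb{R}^N}
\def\eps{\varepsilon}
\def\bu{\mathbf u}
\def\bv{\mathbf v}
\def\bw{\mathbf w}
\def\bW{\mathbf W}
\def\bn{\mathbf n}
\def\bphi{\boldsymbol\varphi}
\def\cP{\mathcal P}
\def\cG{\mathcal G}
\def\cR{\mathcal R}
\def\cD{\mathcal D}
\def\cN{\mathcal N}
\def\cE{\mathcal E}
\def\sd{\mathsf d}
\def\dist{\operatorname{dist}}

\title{Coupled sign-changing spikes of strongly competitive elliptic systems in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the singularly perturbed system
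\[
-\eps^2\Delta u_i+u_i=|u_i|^{p-2}u_i-\Lambda\sum_{j\ne i}b_{ij}\beta_{ij}|u_j|^{\alpha_{ij}}|u_i|^{\beta_{ij}-2}u_i,\qquad u_i\in H_0^1(\Omega),\quad i=1,\dots,\ell,
\]
with subcritical exponent and repulsive coupling. Solutions whose nonnegative and sign-changing components all gather in one coupled spike were found by Clapp and Soares in highly symmetric domains of dimension $N=4$ or $N\ge6$. We prove that, if $\Lambda$ exceeds a threshold independent of $\Omega$ and $\eps$, such solutions exist in every bounded smooth domain of every dimension $N\ge2$, for any prescribed number of nonnegative and sign-changing components. The spike approaches the set of points farthest from the boundary. Its profile solves the coupled system in $\rn$, and can be taken close to any coloring of the nodal domains of any nondegenerate sign-changing solution of the scalar equation.
\end{abstract}

\section{Introduction}

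This paper concerns the system
\begin{equation}\label{Se}\tag{$\mathscr S_{\eps,\Omega}$}
\begin{cases}
-\eps^2\Delta u_i+u_i=|u_i|^{p-2}u_i-\Lambda\sum\limits_{j\ne i}b_{ij}\beta_{ij}|u_j|^{\alpha_{ij}}|u_i|^{\beta_{ij}-2}u_i,\\
u_i\in H_0^1(\Omega),\quad u_i\ne0,\qquad i=1,\dots,\ell.
\end{cases}
\end{equation}
Here $\Omega\subset\rn$ is a bounded domain of class $C^\infty$, $N\ge2$, $\ell\ge2$ and $\eps,\Lambda>0$. The numbers $b_{ij}=b_{ji}>0$ and $\alpha_{ij}=\beta_{ji}>1$ are fixed, with $\alpha_{ij}+\beta_{ij}=p\in(2,2^*)$, where $2^*=2N/(N-2)$ if $N\ge3$ and $2^*=\infty$ if $N=2$. The cubic case describes a mixture of mutually repelling Bose--Einstein condensates, and $\Lambda$ measures the strength of the repulsion.

For a single equation, Ni and Wei \cite{NW} proved that the least energy solution is a spike which, as $\eps\to0$, approaches the points of $\Omega$ farthest from the boundary. For two repelling components, Lin and Wei \cite{LW} proved that the least energy solution consists of two spikes that move apart, so the coupling disappears in the limit. Clapp and Soares \cite{CS} found a different behavior at higher energy. In a ball of dimension $N=4$ or $N\ge6$ they obtained solutions, with any prescribed number of sign-changing components, in which all components concentrate at the center. The limit profile then solves the coupled system
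\begin{equation}\label{Sinf}\tag{$\mathscr S_{\infty,\ell}$}
\begin{cases}
-\Delta w_i+w_i=|w_i|^{p-2}w_i-\Lambda\sum\limits_{j\ne i}b_{ij}\beta_{ij}|w_j|^{\alpha_{ij}}|w_i|^{\beta_{ij}-2}w_i,\\
w_i\in H^1(\rn),\quad w_i\ne0,\qquad i=1,\dots,\ell.
\end{cases}
\end{equation}

Their argument needs a group of symmetries of $\Omega$ under which every nonzero point has an infinite orbit. The components stay together because there is only one fixed point. It is natural to ask whether coupled spikes are merely an effect of this symmetry. We show that they are not, even when the repulsion is very strong. As in \cite{CS}, we write $\|u\|_\eps^2:=\eps^{-N}\int_{\rn}(\eps^2|\nabla u|^2+u^2)$ and $\|u\|:=\|u\|_1$.

\begin{theorem}\label{thm:main}
Let $N\ge2$ and $0\le m\le\ell$. There exists $\Lambda_0>0$ such that the following holds for every $\Lambda\ge\Lambda_0$ and every bounded smooth domain $\Omega\subset\rn$. For all small $\eps>0$ there are a solution $\bu_\eps=(u_{1\eps},\dots,u_{\ell\eps})$ of \eqref{Se} and a point $x_\eps\in\Omega$ with these properties:
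\begin{itemize}
\item[$(i)$] The first $m$ components of $\bu_\eps$ are nonnegative and the other $\ell-m$ change sign.
\item[$(ii)$] $\dist(x_\eps,\partial\Omega)\to\max_{x\in\Omega}\dist(x,\partial\Omega)$ as $\eps\to0$.
\item[$(iii)$] Every sequence $\eps_k\to0$ has a subsequence along which
\[
\big\|u_{i\eps_k}-w_i\big(\eps_k^{-1}(\,\cdot\,-x_{\eps_k})\big)\big\|_{\eps_k}\to0,\qquad i=1,\dots,\ell,
\]
where $\bw=(w_1,\dots,w_\ell)$ solves \eqref{Sinf} and has the sign pattern described in $(i)$.
\item[$(iv)$] No component of $\bw$ is radial about any point.
\end{itemize}
\end{theorem}

The coupling is held fixed as $\eps\to0$, and it does not vanish on the profile: by unique continuation, each $w_i$ overlaps some other $w_j$. A nonnegative component $u_{i\eps}$ or $w_i$ is strictly positive if $\beta_{ij}\ge2$ for all $j$, as in the cubic case. For smaller exponents dead cores may occur, see \cite{GZ}.

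Theorem \ref{thm:main} comes from a more precise result, which prescribes the profile. A solution of
\begin{equation}\label{eq:W}
-\Delta W+W=|W|^{p-2}W,\qquad W\in H^1(\rn),
\end{equation}
is \emph{nondegenerate} if every $H^1$-solution of its linearized equation has the form $YW:=Y\cdot\nabla W$ for a Killing field $Y$ of $\rn$. For fixed $m$, the set of \emph{phases} is
\[
\cP:=\{(i,+):1\le i\le\ell\}\cup\{(i,-):m<i\le\ell\}.
\]
For $\gamma=(i,\pm)$ we put $u_\gamma:=u_i^\pm=\max\{\pm u_i,0\}$. A \emph{coloring} of a sign-changing solution $W$ assigns a phase to each nodal domain of $W$. We require that every phase is used, and that $W$ has one sign $\sigma_\gamma\in\{\pm1\}$ on the union $\Omega_\gamma$ of the nodal domains with phase $\gamma$. We identify the coloring with the map $\bW\in H^1(\rn)^\ell$ given by $W_\gamma=|W|\,\mathbf 1_{\Omega_\gamma}$ for $\gamma\in\cP$, with $W_i\ge0$ for $i\le m$.

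\begin{theorem}\label{thm:profiles}
Let $\bW$ be a coloring of a nondegenerate sign-changing solution of \eqref{eq:W}, and let $\delta>0$. There exists $\Lambda_0>0$ such that, for every $\Lambda\ge\Lambda_0$ and every bounded smooth domain $\Omega$, there are solutions $\bu_\eps$ and points $x_\eps$ satisfying $(i)$--$(iii)$ of Theorem \ref{thm:main}. Moreover, each limit profile satisfies $\|\bw\circ g-\bW\|\le\delta$ for some $g\in SO(N)$.
\end{theorem}

\begin{corollary}\label{cor:entire}
For $\bW$ as above and all large $\Lambda$, the system \eqref{Sinf} has a solution $\bw_\Lambda$ whose first $m$ components are nonnegative, and $\bw_\Lambda\to\bW$ in $H^1(\rn)^\ell$ as $\Lambda\to\infty$.
\end{corollary}

Nothing is assumed about the nodal set of $W$. At its singular points three or more different components may meet.

The corollary is a converse to phase separation. Radial results of this kind are due to Wei and Weth \cite{WW}, Terracini and Verzini \cite{TV}, and Casteras and Sourdis \cite{CaS}. Kowalczyk, Pistoia and Vaira \cite{KPV} treated two components with a regular interface in planar domains. The nonradial problem in $\rn$ is posed for two components in \cite{EFPV}, where multi-bump solutions of certain nonvariational systems are constructed. The version with one component for each nodal domain is posed in \cite{CMP} for the critical equation. Corollary \ref{cor:entire} answers its subcritical counterpart for every nondegenerate $W$.

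Our results do not contain those of \cite{CS}, which allow unequal self-interaction coefficients and every negative coupling. We do not know whether Theorem \ref{thm:main} holds in that generality.

A Lyapunov--Schmidt reduction around $\bw$ is not available. The profile is not known to be nondegenerate, and the coupling term is not Lipschitz when some $\beta_{ij}<2$. Instead we show that $\bW$ is an isolated saddle point of the segregated problem, once the Euclidean motions are factored out. We then carry its linking structure over to the system, uniformly in the domain, treating the position and orientation of the spike as extra variables. Finally, a sharp lower bound for the force exerted by the boundary removes the constraint on the position.

Several ingredients have precedents. Section \ref{sec:limit} extends results of \cite{CL,NTTV,TT,STTZ} and, above all, of Dancer, Wang and Zhang \cite{DWZ} to our exponents and sign patterns. It uses Almgren's frequency and the clean-up idea of \cite{CKL}. The inequalities that describe the limit are those of Conti, Terracini and Verzini \cite{CTV}. Convergence of minimax levels under singular limits is studied in \cite{JS,NTTV2}. The truncation we use is in the spirit of \cite{dPF}, and the role of the distance function is classical for positive spikes \cite{NW,dPFW}. To deduce Theorem \ref{thm:main} we use the solutions of Musso, Pacard and Wei \cite{MPW}, whose nondegeneracy was proved by Ao, Musso and Wei \cite{AMW}.

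Section \ref{sec:limit} identifies the limits of solutions as $\Lambda\to\infty$. Section \ref{sec:colorings} describes the segregated problem near a coloring, and Section \ref{sec:penalized} solves a penalized problem. Theorem \ref{thm:profiles} is proved in Section \ref{sec:location} and Theorem \ref{thm:main} in Section \ref{sec:nodal}.

\section{The strong competition limit}\label{sec:limit}

Set $H(\mathbf s):=\frac12\sum_{i\ne j}b_{ij}|s_j|^{\alpha_{ij}}|s_i|^{\beta_{ij}}$, so that the coupling term is $\Lambda\partial_iH$. The function $H$ is nonnegative and vanishes exactly on the coordinate axes. It satisfies $s_i\partial_iH\ge0$ and $\mathbf s\cdot\nabla H=pH$. In this section we consider locally bounded weak solutions of
\begin{equation}\label{eq:loc}
\Delta u_i=\Lambda\,\partial_iH(\bu)-a_iu_i,\qquad a_i\in L^\infty_{\rm loc},\quad i=1,\dots,\ell,
\end{equation}
and we let $\gamma=(i,\pm)$ range over all $2\ell$ pairs, with $a_\gamma:=a_i$. Such solutions belong to $W^{2,q}_{\rm loc}$ for all $q<\infty$. Kato's inequality gives
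\begin{equation}\label{eq:kato}
\Delta u_\gamma+a_\gamma u_\gamma\ge0,\qquad \Delta|u_i|+a_i|u_i|\ge\Lambda|\partial_iH(\bu)|.
\end{equation}
Hence $v=u_\gamma$ and $v=|u_i|$ satisfy the mean value inequality $\sup_{B_{r/2}}v\le C_1\fint_{B_r}v$ when $r^2|a_i|\le1$. We also have
\begin{gather}
\tfrac12\Delta|\bu|^2=|\nabla\bu|^2+p\Lambda H(\bu)-\textstyle\sum_ia_iu_i^2,\label{eq:square}\\
\operatorname{div}\Big(\big(|\nabla\bu|^2+2\Lambda H(\bu)\big)\mathrm{Id}-2\textstyle\sum_i\nabla u_i\otimes\nabla u_i\Big)=2\sum_ia_iu_i\nabla u_i.\label{eq:stress}
\end{gather}
The rescaling $\bu(x_0+r\,\cdot\,)/M$ replaces $\Lambda$ by $\Lambda r^2M^{p-2}$ and $a_i$ by $r^2a_i(x_0+r\,\cdot\,)$.

\begin{proposition}\label{prop:limit}
Let $\bu^n$ solve \eqref{eq:loc} in an open set, with $\Lambda=\Lambda_n\to\infty$ and $a_i=a_i^n$. Assume that $(\bu^n)$ and $(a_i^n)$ are bounded in $L^\infty_{\rm loc}$. After passing to a subsequence, $a_i^n\to a_i$ weakly$^*$ in $L^\infty_{\rm loc}$, and:
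\begin{itemize}
\item[$(i)$] $\bu^n\to\bu$ locally uniformly and in $H^1_{\rm loc}$, $\Lambda_nH(\bu^n)\to0$ in $L^1_{\rm loc}$, and $u_iu_j=0$ for $i\ne j$.
\item[$(ii)$] The distributions $\nu_\gamma:=\Delta u_\gamma+a_\gamma u_\gamma$ satisfy $0\le\nu_\gamma\le\sum_{\gamma'\ne\gamma}\nu_{\gamma'}$.
\end{itemize}
\end{proposition}

We call a solution of \eqref{eq:loc} in $B_8$ \emph{$c_0$-normalized} if $|a_i|\le1/64$, $|\bu|\le1$ and $\int_{B_1}|\bu|^2\ge c_0>0$. The constants in the next lemma do not depend on $\Lambda$.

\begin{lemma}\label{lem:doubling}
Given $c_0>0$, there are $C_0,N_0\ge1$ such that every $c_0$-normalized solution satisfies
\begin{equation}\label{eq:doubling}
\sup_{B_{2r}(x)}|\bu|^2\le C_0\fint_{B_r(x)}|\bu|^2,\qquad\sup_{B_r(x)}|\bu|\ge\frac{r^{N_0}}{C_0}\qquad\text{for }x\in B_2,\ 0<r\le1.
\end{equation}
Moreover, for each $\theta>0$ there is $\kappa=\kappa(\theta,c_0)>0$ such that, for $x\in B_1$ and $0<r\le\frac12$,
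\begin{equation}\label{eq:fraction}
\big|\{y\in B_r(x):|\bu(y)|<\kappa\textstyle\sup_{B_r(x)}|\bu|\}\big|\le\theta|B_r|.
\end{equation}
\end{lemma}

\begin{proof}
Center all balls at $x$. For $0<r\le4$ put
\[
h:=r^{1-N}\!\int_{\partial B_r}|\bu|^2,\qquad\cE:=r^{2-N}\!\int_{B_r}\big(|\nabla\bu|^2+2\Lambda H(\bu)\big),\qquad D:=r^{2-N}\!\int_{\partial B_r}\bu\cdot\partial_r\bu.
\]
Multiplying \eqref{eq:square} by $r^2-|y-x|^2$ and integrating, we get $\int_{B_r}|\bu|^2\le r^Nh$. Integrating \eqref{eq:square}, and testing \eqref{eq:stress} with $y-x$ on $B_r$, we obtain
\[
h'=\frac{2D}r,\qquad\cE-r^2h\le D\le\frac p2\cE+r^2h,\qquad\cE'\ge2r^{2-N}\!\int_{\partial B_r}|\partial_r\bu|^2-C(\cE+h).
\]
Where $h>0$, the Cauchy--Schwarz inequality shows that $\cN:=\cE/h$ satisfies
\[
\cN'\ge\frac{2D(D-\cE)}{rh^2}-C(\cN+1)\ge-C(\cN+1).
\]
We have $h(4)\ge4^{-N}c_0$, and $\cE(4)\le C$ by \eqref{eq:square}. So $\cN\le C$ and $|h'|\le Ch/r$ on the maximal interval $(r_0,4]$ where $h>0$. This forces $r_0=0$. Integrating the last inequality and using the mean value inequality gives \eqref{eq:doubling}.

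Suppose \eqref{eq:fraction} fails for some $\theta$ and a sequence $\kappa\to0$. By \eqref{eq:doubling} and \eqref{eq:square}, the corresponding functions $\bu(x+r\,\cdot\,)/\sup_{B_r(x)}|\bu|$ are bounded in $H^1(B_3)$. An $L^2$-limit $\bv$ vanishes on a subset of $B_1$ of positive measure, and $\int_{B_1}|\bv|^2>0$. It also satisfies the first inequality in \eqref{eq:doubling} for centers in $B_1$ and radii at most $1$. At a density point of $\{\bv=0\}$ this inequality forces $\bv$ to vanish on a small ball. Iterating it, $\bv$ vanishes on $B_1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cleanup}
Given $c_0>0$, there is $\eps_0>0$ with the following property. Let $\bu^n$ be $c_0$-normalized, with $\Lambda_n\to\infty$ and $|u_j^n|\le\eps_0$ in $B_2$ for all $j\ne i$. Then $\Lambda_n\partial_iH(\bu^n)\to0$ and $u_j^n\to0$ for $j\ne i$, uniformly in $B_1$.
\end{lemma}

\begin{proof}
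Take $i=1$, drop the index $n$ and fix $x\in B_1$. Write $s(r):=\sup_{B_r(x)}|\bu|$, $s_j(r):=\sup_{B_r(x)}|u_j|$ and $\alpha_j:=\alpha_{1j}$ for $j\ge2$. Choose $q_j$, and then $t>0$, so that
\[
\frac1{\alpha_j}<q_j<\frac1{\alpha_j-1},\qquad tN_0<q_j,\qquad 1-t(2+pN_0)>q_j(\alpha_j-1).
\]
Let $\theta>0$ and let $\kappa$ be as in Lemma \ref{lem:doubling}. Suppose that $\Lambda^{-t}\le r\le\frac12$ and
\begin{equation}\label{eq:dominance}
\textstyle\sum_{j\ge2}s_j(r)\le\frac\kappa2\,s(r).
\end{equation}
Then $|u_1|\ge\kappa r^{N_0}/(2C_0)$ outside a subset of $B_r(x)$ of relative measure $\theta$. Testing \eqref{eq:kato} with a cut-off function gives
\[
\Lambda\fint_{B_r(x)}|u_1|^{p-\alpha_j}|u_j|^{\alpha_j-1}\le Cr^{-2}.
\]
By Chebyshev's inequality, for large $\Lambda$ we have $|u_j|\le\Lambda^{-q_j}$ outside a subset of relative measure $2\theta$. The mean value inequality yields
\begin{equation}\label{eq:decay}
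s_j(r/2)\le2C_1\theta\,s_j(r)+C_1\Lambda^{-q_j}.
\end{equation}
Now fix $\theta$ so that $2C_1\theta\le\min\{(2C_0)^{-1},2^{-q_j/t}\}$ for all $j$. Since $s(r)\le C_0s(r/2)$ and $s(r/2)\ge c\Lambda^{-tN_0}$, the inequality \eqref{eq:dominance} passes from $r$ to $r/2$ when $\Lambda$ is large. It holds for $r=\frac12$ if $\eps_0$ is small. So we may iterate \eqref{eq:decay} down to the scale $\Lambda^{-t}$, and we get $|u_j(x)|\le C\Lambda^{-q_j}$. Hence $\Lambda|\partial_1H(\bu(x))|\le C\sum_j\Lambda^{1-q_j\alpha_j}\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
\textsc{Step 1.} \emph{Convergence.}

By \eqref{eq:square}, $(\bu^n)$ is bounded in $H^1_{\rm loc}$ and $(\Lambda_nH(\bu^n))$ is bounded in $L^1_{\rm loc}$. Along a subsequence $\bu^n\to\bu$ in $L^2_{\rm loc}$, with $H(\bu)=0$ and $\nu_\gamma\ge0$. Locally, $u_\gamma$ is the sum of a bounded subharmonic function and a $C^1$ function. We use its upper semicontinuous representative, for which every point is a Lebesgue point.

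Suppose $u_\gamma(x_0)>0$, with $\gamma=(i,\pm)$. Then $u_{\gamma'}(x_0)=0$ for all $\gamma'\ne\gamma$. By upper semicontinuity and the mean value inequality, for small $r$ and large $n$ the functions $\bu^n(x_0+r\,\cdot\,)/(Cu_\gamma(x_0))$ satisfy the hypotheses of Lemma \ref{lem:cleanup}. Here $C$ and $c_0$ depend only on $N$ and $\ell$. So, near $x_0$, the convergence is uniform, $u_j=0$ for $j\ne i$, and $u_i$ is a continuous nonvanishing solution of $\Delta u_i+a_iu_i=0$. In particular, all the measures $\nu_{\gamma'}$ vanish near $x_0$.

If $\bu(x_0)=0$, then $\bu$ is continuous at $x_0$ by upper semicontinuity, and
\[
\limsup_{n\to\infty}\ \sup_{B_r(x_0)}|\bu^n|\le C\sup_{B_{2r}(x_0)}|\bu|.
\]
Thus $\bu$ is continuous, the convergence is locally uniform, and $u_\gamma\nu_\gamma=0$. The last identity gives $\frac12\Delta|\bu|^2=|\nabla\bu|^2-\sum_ia_iu_i^2$. Comparing with \eqref{eq:square}, we see that $|\nabla\bu^n|^2+p\Lambda_nH(\bu^n)\to|\nabla\bu|^2$ in distributions. This proves $(i)$.

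\medskip
\textsc{Step 2.} \emph{The upper bound in $(ii)$.}

Let $\nu:=\sum_\gamma\nu_\gamma$. At $\nu$-almost every $x_0\in\operatorname{supp}\nu$ there are numbers $\theta_\gamma\ge0$, with sum $1$, such that
\[
|\nu_\gamma-\theta_\gamma\nu|(B_r(x_0))=o\big(\nu(B_r(x_0))\big)\qquad\text{as }r\to0.
\]
It suffices to prove that $\theta_\gamma\le\frac12$ at such a point.

We know that $\bu(x_0)=0$ and that $\bu$ does not vanish identically near $x_0$. After rescaling, Lemma \ref{lem:doubling} applies to $\bu^n$, so $\bu$ satisfies \eqref{eq:doubling} near $x_0$. Take $r_k\to0$. The functions $\bu(x_0+r_k\,\cdot\,)/\sup_{B_{r_k}(x_0)}|\bu|$ are locally bounded in $\rn$, and their $L^2(B_1)$-norms are bounded below. Choose $n_k$ so large that the same rescaling $\mathbf V^k$ of $\bu^{n_k}$ is within $1/k$ of this function on $B_k$, and has coupling constant at least $k$. The potentials of $\mathbf V^k$ tend to zero. By Step 1, a subsequence converges to some $\mathbf U$ with $\mathbf U(0)=0$ and $\mathbf U\not\equiv0$ in $B_1$. The limit satisfies
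\[
\Delta U_\gamma=\theta_\gamma\tilde\nu,\quad\text{where }\tilde\nu:=\textstyle\sum_\gamma\Delta U_\gamma,\qquad\operatorname{div}\big(|\nabla\mathbf U|^2\mathrm{Id}-2\sum_i\nabla U_i\otimes\nabla U_i\big)=0.
\]
A nonnegative harmonic function that vanishes at $0$ is zero. Hence $\tilde\nu\ne0$, and $U_\gamma\equiv0$ whenever $\theta_\gamma=0$.

Suppose $\theta_\gamma=1$. Then only $U_\gamma$ is nontrivial. Lemma \ref{lem:cleanup}, applied to a fixed multiple of $\mathbf V^k$, shows that $U_\gamma$ is harmonic in $B_1$. So it vanishes there, which is impossible.

Suppose $\frac12<\theta_\gamma<1$. Choose $\gamma'$ with $0<\theta_{\gamma'}<\theta_\gamma$. The function $v:=U_\gamma/\theta_\gamma-U_{\gamma'}/\theta_{\gamma'}$ is harmonic and nontrivial, and $v(0)=0$. We have $U_\gamma=\theta_\gamma v^+$ and $U_{\gamma'}=\theta_{\gamma'}v^-$, and all the other parts vanish because $v\ne0$ almost everywhere. By Hopf's lemma there is a point where $v=0$ and $\nabla v\ne0$. The divergence identity near this point says that $|\nabla\mathbf U|$ has the same value on both sides of $\{v=0\}$. So $\theta_\gamma=\theta_{\gamma'}$, a contradiction.
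\end{proof}

\section{Colorings of a nondegenerate solution}\label{sec:colorings}

Until the end of Section \ref{sec:location}, $W$ and $\bW$ are as in Theorem \ref{thm:profiles}, and $\gamma$ ranges over $\cP$. Recall that $|W|+|\nabla W|\le C_se^{-s|x|}$ for every $s<1$, and that $W\ne0$ almost everywhere. By Han's theorem \cite{H}, the singular set
\[
Z:=\{W=0,\ \nabla W=0\}
\]
is countably $(N-2)$-rectifiable, so it has zero $H^1$-capacity. Consequently $C_c^\infty(\rn\smallsetminus Z)$ is dense in $H^1(\rn)$, and $H^1(\rn\smallsetminus Z)=H^1(\rn)$. Each point outside $Z$ is the center of a ball that meets at most one nodal domain of each sign.

We first modify the scalar functional, to gain compactness and to remove the kernel. Let $\tau(x):=M\exp(-\frac12\sqrt{1+|x|^2})$, with $M$ so large that $|W|\le\tau/2$. Put $\omega:=\tau^{p-2}$ and $|v|_\omega^2:=\int\omega v^2$. The embedding of $H^1(\rn)$ in $L^2(\omega\,dx)$ is compact. Let $f(x,\cdot)$ be the odd $C^1$ function that equals $|s|^{p-2}s$ for $|s|\le\tau(x)$ and is affine for $s\ge\tau(x)$. Then $|\partial_sf|\le(p-1)\omega$. Let $F(x,s):=\int_0^sf(x,t)\,dt$.

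Choose Killing fields $Y_1,\dots,Y_d$ such that the functions $Y_bW$ form a basis of the kernel of the linearized equation. The functions $Y_b(W^2)$ are linearly independent, so there are $\zeta_a\in C_c^\infty(\rn)$ with
\begin{equation}\label{eq:dual}
\int\zeta_a\,Y_b(W^2)=\delta_{ab},\qquad a,b=1,\dots,d.
\end{equation}
Define
\[
I(v):=\frac12\|v\|^2-\int F(x,v)+\frac12\sum_a\Big(\int\zeta_a(v^2-W^2)\Big)^2,\qquad c:=I(W).
\]
By H\"older's inequality and dominated convergence,
\begin{equation}\label{eq:taylor}
I(W+v)=c+\tfrac12Q(v)+o(\|v\|^2)\qquad\text{as }|v|_\omega\to0,
\end{equation}
where
\[
Q(v):=\|v\|^2-(p-1)\int|W|^{p-2}v^2+\sum_a\Big(2\int\zeta_aWv\Big)^2.
\]
The form $Q$ is nondegenerate. Indeed, let $v$ be in its kernel. Testing with $Y_bW$ gives $\int\zeta_bWv=0$ for all $b$. Then $v$ solves the linearized equation, and \eqref{eq:dual} gives $v=0$. Since $Q$ is a compact perturbation of $\|\cdot\|^2$, its negative spectral subspace $X^-$ has finite dimension, and $Q$ is coercive on the orthogonal complement. Let $\Pi$ be the orthogonal projection onto $X^-$.

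Let $\Sigma$ be the set of $\bu\in H^1(\rn)^\ell$ such that $u_i\ge0$ for $i\le m$ and $u_iu_j=0$ for $i\ne j$. For any $\bu\in H^1(\rn)^\ell$ put
\[
S\bu:=\sum_\gamma\sigma_\gamma u_\gamma,\qquad\widehat u_\gamma:=u_\gamma-\sum_{\gamma'\ne\gamma}u_{\gamma'},\qquad M_a(\bu):=\int\zeta_a\Big(\sum_\gamma u_\gamma^2-W^2\Big).
\]
Then $S\bW=W$. For $\bu\in\Sigma$ we have $|S\bu|=|\bu|$ and $\|S\bu\|=\|\bu\|$.

\begin{lemma}\label{lem:saddle}
\begin{itemize}
\item[$(i)$] There is $r_0>0$ such that $I(W+v)\ge c$ whenever $\Pi v=0$ and $|v|_\omega\le r_0$.
\item[$(ii)$] There are a subspace $E\subset H^1(\rn)$, mapped isomorphically onto $X^-$ by $\Pi$, and a continuous map $\Gamma$ from a neighborhood of $0$ in $E$ into $\Sigma$, such that
\[
\Gamma(0)=\bW,\qquad S\Gamma(y)=W+y,\qquad I(W+y)<c\quad\text{if }y\ne0.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Statement $(i)$ follows from \eqref{eq:taylor}. By density, we can choose $E\subset C_c^\infty(\rn\smallsetminus Z)$ so close to $X^-$ that $\Pi:E\to X^-$ is an isomorphism and $Q$ is negative definite on $E$.

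Let $T\subset\rn\smallsetminus Z$ be a compact set containing the supports of the elements of $E$. For each sign $\sigma$, the compact sets $T_\gamma:=T\cap\overline{\Omega_\gamma}$ with $\sigma_\gamma=\sigma$ are disjoint, and they cover $T\cap\{\sigma W\ge0\}$. Choose $\eta_\gamma\in C_c^\infty(\rn)$ equal to $1$ near $T_\gamma$ and equal to $0$ near the other sets $T_{\gamma'}$ of the same sign. Put
\[
\Gamma(y)_\gamma:=W_\gamma+\eta_\gamma\Big[\big(\sigma_\gamma(W+y)\big)^+-(\sigma_\gamma W)^+\Big].
\]
The bracket vanishes outside $T\cap\{\sigma_\gamma W\ge-\|y\|_\infty\}$. If $y$ is small, then at each point of this set exactly one of the functions $\eta_{\gamma'}$ with $\sigma_{\gamma'}=\sigma_\gamma$ equals $1$, and the others vanish. So at every point of $\rn$ at most one $\Gamma(y)_\gamma$ is nonzero, and it equals $(\sigma_\gamma(W+y))^+$. This proves $(ii)$.
\end{proof}

For $\bu\in\Sigma$ let $f_\bu(x,s):=f(x,s)-2s\sum_aM_a(\bu)\zeta_a(x)$. We call $\bu$ a \emph{critical state} if, for every $\gamma\in\cP$,
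\begin{equation}\label{eq:critical}
-\Delta u_\gamma+u_\gamma\le f_\bu(x,u_\gamma),\qquad-\Delta\widehat u_\gamma+\widehat u_\gamma\ge f_\bu(x,\widehat u_\gamma).
\end{equation}
Testing both inequalities with $u_\gamma$ gives $\|u_\gamma\|^2=\int f_\bu(x,u_\gamma)u_\gamma$.

The coloring $\bW$ is a critical state. Indeed, near a point outside $Z$, the function $W_\gamma$ equals $W^+$, $W^-$ or $0$, and $\widehat W_\gamma$ equals $W$, $-W$ or $-|W|$. So \eqref{eq:critical} holds off $Z$ by Kato's inequality, and it extends across $Z$ because $Z$ has zero capacity.

Other critical states near $\bW$ need not come from scalar solutions, because a singular point of the nodal set could split into several junctions. The next lemma excludes this.

\begin{lemma}\label{lem:isolated}
If $\bu$ is a critical state and $\sum_\gamma|u_\gamma-W_\gamma|_\omega$ is small enough, then $\bu=\bW$.
\end{lemma}

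\begin{proof}
Suppose that $\bu^n\ne\bW$ are critical states such that $d_n:=\sum_\gamma|u^n_\gamma-W_\gamma|$ satisfies $t_n:=|d_n|_\omega\to0$. Note that $|M_a(\bu^n)|\le Ct_n$.

\medskip
\textsc{Step 1.} \emph{The bound $\|d_n\|\le Ct_n$.}

Drop the index $n$. The space $\rn$ is covered by finitely many measurable sets, on each of which $\bu$ and $\bW$ use only two phases $\gamma,\gamma'$. On such a set put $v:=u_\gamma-u_{\gamma'}$ and $w:=W_\gamma-W_{\gamma'}$. There $d=|v-w|$, and almost everywhere
\[
\sum_{\gamma''}\nabla\widehat u_{\gamma''}\cdot\nabla W_{\gamma''}=\nabla v\cdot\nabla w=\sum_{\gamma''}\nabla\widehat W_{\gamma''}\cdot\nabla u_{\gamma''}.
\]
The same identities hold without gradients. Therefore, with the scalar product of $H^1$,
\[
\|d\|^2=\|\bu\|^2+\|\bW\|^2-\sum_\gamma\langle\widehat u_\gamma,W_\gamma\rangle-\sum_\gamma\langle\widehat W_\gamma,u_\gamma\rangle.
\]
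We apply \eqref{eq:critical} to $\bu$ and to $\bW$, and obtain
\[
\|d\|^2\le\int\big(f_\bu(x,v)-f(x,w)\big)(v-w)\le C|d|_\omega^2.
\]
After passing to a subsequence, $d_n/t_n\to d_\infty$ weakly in $H^1$ and strongly in $L^2(\omega\,dx)$. In particular, $d_\infty\ne0$.

\medskip
\textsc{Step 2.} \emph{Linearization.}

Put $\psi_n:=(S\bu^n-W)/t_n$. Then $|\psi_n|\le d_n/t_n$, so we may assume that $\psi_n\to\psi$ weakly in $L^2$. Let $A_n$ be the set where $\bu^n$ and $\bW$ are both nonzero and have different phases. On $A_n$ we have $d_n\ge|W|$, so $|A_n\cap B|\to0$ for every ball $B$. Almost everywhere outside $A_n$ we have $|\psi_n|=d_n/t_n$.

Let $B$ be a ball in which $W^+=W_\gamma$ and $W^-=W_{\gamma'}$, with $\sigma_\gamma=1$ and $\sigma_{\gamma'}=-1$. Such balls cover $\rn\smallsetminus Z$. For any other phase $\gamma''$ we have $u^n_{\gamma''}\le d_n\mathbf 1_{A_n}$ almost everywhere in $B$. So $u^n_{\gamma''}/t_n\to0$ in $L^2(B)$. Hence, in $L^2(B)$,
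\[
(\widehat u^n_\gamma-W)/t_n=\psi_n+o(1),\qquad(\widehat u^n_{\gamma'}+W)/t_n=-\psi_n+o(1).
\]
By \eqref{eq:critical}, the Laplacians of the left-hand sides are bounded above by functions that are bounded in $L^2(B)$. So $\psi_n\to\psi$ in $L^1_{\rm loc}(B)$, and $|\psi|=d_\infty$ almost everywhere. Also $M_a(\bu^n)/t_n\to2\int\zeta_aW\psi$. Passing to the limit in the inequalities for $\widehat u^n_\gamma$ and for $\widehat u^n_{\gamma'}$ gives two opposite inequalities. Thus
\[
-\Delta\psi+\psi-(p-1)|W|^{p-2}\psi+4\sum_a\Big(\int\zeta_aW\psi\Big)\zeta_aW=0\qquad\text{in }\rn\smallsetminus Z.
\]
It follows that $\psi\in H^1_{\rm loc}(\rn\smallsetminus Z)$, and $|\nabla\psi|=|\nabla d_\infty|\in L^2$. Since $Z$ has zero capacity, $\psi$ belongs to $H^1(\rn)$ and lies in the kernel of $Q$. So $\psi=0$, contradicting $d_\infty\ne0$.
\end{proof}

\section{Critical points of a penalized problem}\label{sec:penalized}

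For $\bu\in H^1(\rn)^\ell$ define
\begin{align*}
J_\Lambda(\bu)&:=\frac12\|\bu\|^2+\Lambda\int H(\bu)-\sum_\gamma\int F(x,u_\gamma)+\frac12\sum_aM_a(\bu)^2,\\
\rho(\bu)&:=\sum_\gamma\int\omega\Big(\sqrt{1+(u_\gamma^2-W_\gamma^2)^2}-1\Big).
\end{align*}
Both functionals are of class $C^1$, and $J_\Lambda=I\circ S$ on $\Sigma$. The functional $\rho$ is weakly continuous, and $\rho(\bu)\to0$ if and only if $\sum_\gamma|u_\gamma-W_\gamma|_\omega\to0$. We use $\rho$ instead of a norm because its derivative contributes only a bounded multiple of $u_i$ to the $i$-th equation, as \eqref{eq:loc} requires.

Fix $r>0$ so small that $\rho(\bu)\le2r$ implies $|S\bu-W|_\omega\le r_0$, and so that $\bW$ is the only critical state with $\rho\le2r$. We have
\begin{equation}\label{eq:coercive}
J_\Lambda(\bu)\ge\frac12\|\bu\|^2+\Lambda\int H(\bu)-C\qquad\text{if }\rho(\bu)\le2r.
\end{equation}
Fix also $R_1$ so large that $B_{R_1}$ contains the supports of the $\zeta_a$, and that $(p-1)\omega\le\frac12$ outside $B_{R_1}$.

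\begin{lemma}\label{lem:apriori}
Given $\delta>0$, there are $t_0,\Lambda_0,R_0>0$ with the following property. Let $\Lambda\ge\Lambda_0$, let $t\in[0,t_0]$, and let $\Theta\supset B_{R_0}$ be bounded and open. If $\bu$ is a critical point of $J_\Lambda+t\rho$ on $H_0^1(\Theta)^\ell$ with $\rho(\bu)\le2r$, then $u_i\ge0$ for $i\le m$, and
\[
\rho(\bu)<r,\qquad\|\bu-\bW\|<\delta,\qquad|u_i|\le\tau\ \text{ in }\overline{B_{R_1}}.
\]
\end{lemma}

\begin{proof}
The equations have the form
\[
-\Delta u_i+u_i+\Lambda\partial_iH(\bu)=q_iu_i,\qquad|q_i|\le C\omega,
\]
and, for $i\le m$, $q_i=0$ on $\{u_i<0\}$. Testing with $u_i^-$ gives the sign condition. Testing with $\bu$ bounds $\|\bu\|$, and then \eqref{eq:kato} gives interior $L^\infty$-bounds.

Consider a sequence of such critical points $\bu^n$, with $t_n\to0$, $\Lambda_n\to\infty$ and $\Theta_n\supset B_n$. By Proposition \ref{prop:limit}, a subsequence converges locally uniformly, and weakly in $H^1$, to a critical state with $\rho\le2r$. This state is $\bW$. Moreover,
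\[
\|\bu^n\|^2\le\sum_i\int q_i^n(u_i^n)^2\longrightarrow\int f(x,W)W=\|\bW\|^2.
\]
So $\bu^n\to\bW$ in $H^1$. As $|W|\le\tau/2$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:lower}
Given $\eta>0$, the following holds for all large $\Lambda$. If $\rho(\bu)\le2r$ and $\Pi(S\bu-W)=0$, then $J_\Lambda(\bu)>c-\eta$.
\end{lemma}

\begin{proof}
Otherwise there are such $\bu^n$ with $\Lambda_n\to\infty$ and $J_{\Lambda_n}(\bu^n)\le c-\eta$. By \eqref{eq:coercive}, a subsequence converges weakly to some $\bu$ with $H(\bu)=0$. Then $\|S\bu\|\le\|\bu\|$, and weak lower semicontinuity gives $I(S\bu)\le c-\eta$. But $\rho(\bu)\le2r$ and $\Pi(S\bu-W)=0$. This contradicts Lemma \ref{lem:saddle}$(i)$.
\end{proof}

Now we let the spike move. Let $\Theta$ be a bounded smooth domain and let $\cD\subset\Theta$ be open. Let $\Psi\in C^1(\cD)$ have compact sublevel sets and $\min\Psi=0$. For $z=(\xi,g)\in\cD\times SO(N)$ and $\bu\in H_0^1(\Theta)^\ell$ put
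\[
\bu^z(x):=\bu(\xi+gx),\qquad\cG(z,\bu):=J_\Lambda(\bu^z)+\Psi(\xi).
\]
A change of variables moves the dependence on $z$ to the $C^1$ functions $F$, $\zeta_a$, $\omega$ and $W_\gamma^2$. So $\cG$ and $\rho(\bu^z)$ are of class $C^1$ in $(z,\bu)$.

\begin{proposition}\label{prop:existence}
Given $\delta>0$, there are $\Lambda_0,R_0>0$, independent of $\Theta$, $\cD$ and $\Psi$, with the following property. If $\Lambda\ge\Lambda_0$ and $\dist(\cD,\partial\Theta)\ge R_0$, then $\cG$ has a critical point $(z,\bu)$ such that $\bu^z$ satisfies the conclusions of Lemma \ref{lem:apriori}.
\end{proposition}

\begin{proof}
Take $t_0,\Lambda_0,R_0$ from Lemma \ref{lem:apriori}. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,r]$ and $\chi=1$ on $[2r,\infty)$. Put $\cR(z,\bu):=\chi(\rho(\bu^z))$ and $t_1:=t_0/\max\chi'$.

Choose a closed ball $\mathcal B\subset E$ about $0$ on which $\Gamma$ is defined and $\rho\circ\Gamma<r$. Then choose $\eta\in(0,t_1/3)$ such that $I(W+y)\le c-3\eta$ on $\partial\mathcal B$. Enlarge $\Lambda_0$ so that Lemma \ref{lem:lower} applies. Enlarge $R_0$ and multiply $\Gamma$ by a cut-off function supported in $B_{R_0}$. We obtain a continuous map $\widetilde\Gamma:\mathcal B\to\Sigma$, uniformly as close to $\Gamma$ as we wish. So we may assume that
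\[
\rho\circ\widetilde\Gamma<r\ \text{ and }\ J_\Lambda\circ\widetilde\Gamma\le c+\eta\ \text{ on }\mathcal B,\qquad J_\Lambda\circ\widetilde\Gamma\le c-2\eta\ \text{ on }\partial\mathcal B,
\]
and that $y\mapsto\Pi(S\widetilde\Gamma(y)-W)$ has nonzero degree at $0$. These choices do not involve $\Theta$, $\cD$ or $\Psi$.

Suppose that $\cG$ has no critical point in
\[
\mathcal V:=\{(z,\bu):\rho(\bu^z)\le2r,\ \cG(z,\bu)\le c+\eta\}.
\]
Then $\cG'+t\cR'\ne0$ on $\mathcal V$ for every $t\in[0,t_1]$. Indeed, if the derivative with respect to $\bu$ vanishes, Lemma \ref{lem:apriori} gives $\rho(\bu^z)<r$, and so $\cR'=0$.

By \eqref{eq:coercive}, on $\mathcal V$ the variable $\bu$ is bounded and $z$ stays in a compact set. The gradient with respect to $\bu$ is the identity plus a compact map. Hence there is $\mu>0$ such that $\|\cG'+t\cR'\|\ge2\mu$ on $\mathcal V$ for all $t\in[0,t_1]$. At each point take the element of least norm in this segment of gradients, normalize it and reverse its sign. A partition of unity then gives a locally Lipschitz vector field $V$ near $\mathcal V$ with
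\[
\|V\|\le1,\qquad\cG'V\le-\mu,\qquad(\cG+t_1\cR)'V\le-\mu.
\]
Multiply $V$ by a smooth function of $\cG$ with values in $[0,1]$, which vanishes for $\cG\le c-2\eta$ and equals $1$ for $\cG\ge c-\eta$.

Choose $z_0=(\xi_0,\mathrm{Id})$ with $\Psi(\xi_0)=0$, and start the flow at the points $(z_0,\widetilde\Gamma(y)(\,\cdot\,-\xi_0))$, $y\in\mathcal B$. Both $\cG$ and $\cG+t_1\cR$ are nonincreasing, and a nonconstant trajectory stays in $\{\cG>c-2\eta\}$. Therefore $t_1\cR\le3\eta<t_1$ along the flow, so $\rho(\bu^z)<2r$. Thus the trajectories remain in $\mathcal V$ and exist for all time. After a fixed time they all lie in $\{\cG\le c-\eta\}$.

The points with $y\in\partial\mathcal B$ do not move. By the degree condition, one of the final points satisfies $\Pi(S\bu^z-W)=0$. As $\Psi\ge0$, this contradicts Lemma \ref{lem:lower}.
\end{proof}

Let $\bn$ denote the outer unit normal. The next lemma says that $\nabla\Psi$ balances the force exerted by the boundary.

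\begin{lemma}\label{lem:force}
If $\delta$ is small, the critical point of Proposition \ref{prop:existence} satisfies $|u_i^z|\le\tau$ everywhere, and
\begin{equation}\label{eq:force}
\frac12\int_{\partial\Theta}|\nabla\bu|^2\,\bn+\nabla\Psi(\xi)=0.
\end{equation}
If $\nabla\Psi(\xi)=0$, then $\bu$ solves $(\mathscr S_{1,\Theta})$, its first $m$ components are nonnegative, and the others change sign.
\end{lemma}

\begin{proof}
Let $\bv:=\bu^z$. Outside $B_{R_1}$ we have $-\Delta|v_i|+\frac12|v_i|\le0$, while $-\Delta\tau+\frac12\tau\ge0$. By comparison, $|v_i|\le\tau$ everywhere. So the truncation is inactive, and
\begin{equation}\label{eq:v}
-\Delta v_i+v_i=|v_i|^{p-2}v_i-\Lambda\partial_iH(\bv)-2\sum_aM_a(\bv)\zeta_av_i.
\end{equation}
Compose the motion $x\mapsto\xi+gx$ on the right with the flow of a Killing field $Y$, and differentiate $\cG$. Since $\nabla_xF(x,s)=0$ for $|s|\le\tau(x)$, we get
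\begin{equation}\label{eq:killing}
\sum_aM_a(\bv)\int\zeta_a\,Y(|\bv|^2)+gY(0)\cdot\nabla\Psi(\xi)=0.
\end{equation}
Now let $Y$ be constant. Multiplying \eqref{eq:v} by $Yv_i$, adding and integrating, we find that the sum in \eqref{eq:killing} equals $\frac12\int_{\partial\Theta}|\nabla\bu|^2\,gY\cdot\bn$. This proves \eqref{eq:force}.

If $\delta$ is small, then by \eqref{eq:dual} the matrix $\big(\int\zeta_aY_b(|\bv|^2)\big)$ is invertible. So $\nabla\Psi(\xi)=0$ and \eqref{eq:killing} imply that $M_a(\bv)=0$ for all $a$. Finally, $v_\gamma\ne0$ for every $\gamma\in\cP$ if $\delta$ is small.
\end{proof}

\section{The location and the profile of the spike}\label{sec:location}

To use \eqref{eq:force} we need a sharp lower bound for the boundary force. Because the components change sign, the maximum principle does not provide one. We use the far-field pattern instead. The first step in the following proof is in the spirit of Agmon \cite{A}.

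\begin{lemma}\label{lem:farfield}
Let $\bw\not\equiv0$ satisfy $|\bw|+|\nabla\bw|\le C_se^{-s|x|}$ in $\rn$ for every $s<1$. Assume that $\bphi:=-\Delta\bw+\bw$ satisfies $|\bphi|\le Ce^{-\kappa|x|}|\bw|$ for some $\kappa>0$. Then
\[
A(\theta):=\int_{\rn}\bphi(x)\,e^{\theta\cdot x}\,dx
\]
is nonzero for $\theta$ in a dense subset of the unit sphere.
\end{lemma}

\begin{proof}
\textsc{Step 1.} \emph{A lower bound on spheres.}

For large $r$ put
\[
h:=\int_{\partial B_r}|\bw|^2,\qquad D:=-\int_{\partial B_r}\bw\cdot\partial_r\bw,\qquad P:=\int_{|x|>r}|\bw|^2.
\]
Integration by parts gives $D=(1+O(e^{-\kappa r}))\int_{|x|>r}(|\nabla\bw|^2+|\bw|^2)$. So $D>0$ and $h>0$, by unique continuation. The divergence theorem applied to $|\bw|^2x/|x|$ gives $h\le(1+o(1))D$. Since $h'=\frac{N-1}rh-2D$, it follows that $h'\le-(2-o(1))h$. Hence $2P\le(1+o(1))h$.

The Rellich identity in $\{|x|>r\}$ gives
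\[
D'=-2\int_{\partial B_r}|\partial_r\bw|^2+\frac{(N-2)D+2P}r+O\big(e^{-\kappa r/2}(D+h)\big).
\]
By the Cauchy--Schwarz inequality, $\cN:=D/h$ satisfies
\[
(r\cN)'\le1+o(1)+Ce^{-\kappa r/2}\,r\cN.
\]
Gronwall's lemma gives $\limsup_{r\to\infty}\cN\le1$. Therefore $h(r)\ge e^{-(2+o(1))r}$.

\medskip
\textsc{Step 2.} \emph{The conclusion.}

There is $\kappa'>0$ with $|\bphi|\le Ce^{-(1+2\kappa')|x|}$. So $A$ is holomorphic in $\{|\operatorname{Re}\theta|<1+2\kappa'\}$. If the lemma fails, $A$ vanishes on the whole unit sphere.

Fix a unit vector $\theta$ and write $x=t\theta+x'$ with $x'\perp\theta$. Denote the Fourier transform in $x'$ by a tilde, the dual variable by $k$, and let $\beta:=\sqrt{1+|k|^2}$. Then
\[
\widetilde\bw(t,k)=\frac1{2\beta}\int_{\mathbb R}e^{-\beta|t-s|}\,\widetilde\bphi(s,k)\,ds.
\]
If $\beta\le1+\kappa'$, analytic continuation gives $\int e^{\beta s}\widetilde\bphi(s,k)\,ds=A(\beta\theta-\mathrm ik)=0$. For these $k$,
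\[
\widetilde\bw(t,k)=-\frac1\beta\int_t^\infty\sinh(\beta(s-t))\,\widetilde\bphi(s,k)\,ds.
\]
Use the second formula for $\beta\le1+\kappa'$ and the first for the remaining $k$. We get $\|\widetilde\bw(t,\cdot)\|_{L^2}\le Ce^{-(1+\kappa')t}$ for $t>0$. Covering the exterior of $B_r$ by finitely many half-spaces, we obtain $P(r)\le Ce^{-(2+\kappa')r}$. This contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profiles}]
We may assume that $\delta$ is small. Take $\Lambda_0$ from Proposition \ref{prop:existence} and fix $\Lambda\ge\Lambda_0$. Write $\sd:=\dist(\,\cdot\,,\rn\smallsetminus\Omega)$ and $\sd_*:=\max\sd$.

\medskip
\textsc{Step 1.} \emph{The choice of $\Psi$.}

Rifford \cite{R} proved that the critical values of the distance from a closed $C^\infty$ submanifold form a null set. So there are levels $a<\sd_*$, arbitrarily close to $\sd_*$, with the following property: at no point of $\{\sd=a\}$ does the convex hull of the normals $\bn(y)$ at the nearest points $y\in\partial\Omega$ contain $0$. Fix such a level.

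By compactness, there are $0<b<\frac13\min\{a,\sd_*-a\}$ and finitely many balls $B$ covering $\{|\sd-a|\le2b\}$, each with a unit vector $V_B$, such that $V_B\cdot\bn(y)>0$ whenever $y$ is nearest to a point of the doubled ball. Almost everywhere in $\Omega$, $\nabla\sd=-\bn(y)$ with $y$ the nearest point. So a sufficiently fine mollification $\widetilde\sd$ of $\sd$ satisfies
\[
|\widetilde\sd-\sd|<b,\qquad V_B\cdot\nabla\widetilde\sd<0\quad\text{in }B.
\]
Take a smooth function $\phi$ on $(a-b,\infty)$ such that $\phi=0$ on $[a,\infty)$, $\phi'<0$ on $(a-b,a)$, and $\phi\to\infty$ at $a-b$. For small $\eps$, apply Proposition \ref{prop:existence} with
\[
\Theta:=\eps^{-1}\Omega,\qquad\cD:=\{\xi:\widetilde\sd(\eps\xi)>a-b\},\qquad\Psi(\xi):=\phi\big(\widetilde\sd(\eps\xi)\big).
\]
Let $(\xi_\eps,g_\eps,\widetilde\bu_\eps)$ be the critical point obtained, and put $x_\eps:=\eps\xi_\eps$ and $\bv_\eps:=\widetilde\bu_\eps(\xi_\eps+\,\cdot\,)$. Note that $\sd(x_\eps)>a-2b$.

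By Lemma \ref{lem:force} and \eqref{eq:v}, the function $\bphi_\eps:=-\Delta\bv_\eps+\bv_\eps$ satisfies $|\bphi_\eps|\le C\omega|\bv_\eps|$ in $\Theta-\xi_\eps$. The comparison principle, applied to each component, and gradient estimates up to the boundary give
\begin{equation}\label{eq:upper}
|\bv_\eps|+|\nabla\bv_\eps|\le C_se^{-s|x|}\qquad\text{for every }s<1,
\end{equation}
uniformly in $\eps$. So every sequence $\eps_k\to0$ has a subsequence along which $g_\eps\to g$, $\bv_\eps\to\bw$ in $H^1$ and in $C^1_{\rm loc}$, and $\bphi_\eps\to-\Delta\bw+\bw$ pointwise. The limit satisfies $\|\bw\circ g-\bW\|\le\delta$ and the hypotheses of Lemma \ref{lem:farfield}.

\medskip
\textsc{Step 2.} \emph{$\nabla\Psi(\xi_\eps)=0$ for small $\eps$.}

Suppose this fails along a sequence $\eps\to0$ as above. We may assume that $x_\eps\to x_0$. Then $|\sd(x_0)-a|\le2b$, so $x_0$ lies in one of the balls $B$. Put $V:=V_B$ and $\sd_0:=\sd(x_0)$. For small $\eps$ we have $V\cdot\nabla\Psi(\xi_\eps)>0$. There is also $\eta>0$ such that
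\[
V\cdot\bn\ge\eta\qquad\text{on }\partial\Omega\cap B_{\sd_0+3\eta}(x_0).
\]
By Lemma \ref{lem:farfield}, we can choose $x_1\notin\overline\Omega$ such that $|x_1-x_0|<\sd_0+\eta$ and $A(\theta)\ne0$, where $\theta:=(x_1-x_0)/|x_1-x_0|$.

Let $G$ be the decaying fundamental solution of $-\Delta+1$, and let $y_\eps:=(x_1-x_\eps)/\eps$. Green's identity gives
\[
\int_{\Theta-\xi_\eps}\bphi_\eps\,G(\,\cdot\,-y_\eps)=-\int_{\partial\Theta-\xi_\eps}\partial_\bn\bv_\eps\,G(\,\cdot\,-y_\eps).
\]
The quotient $G(x-y_\eps)/G(y_\eps)$ tends to $e^{\theta\cdot x}$, and on $\Theta-\xi_\eps$ it is at most $C(1+|x|)^Ne^{|x|}$. By dominated convergence, the left-hand side equals $(A(\theta)+o(1))G(y_\eps)$. The $L^2$-norm of $G(\,\cdot\,-y_\eps)$ on the boundary is bounded. Therefore, for small $\eps$,
\[
\int_{\partial\Theta}|\nabla\widetilde\bu_\eps|^2\ge e^{-2(\sd_0+\eta)/\eps}.
\]
By \eqref{eq:upper}, the part of $\partial\Theta$ outside $\eps^{-1}B_{\sd_0+3\eta}(x_0)$ contributes at most $e^{-2(\sd_0+2\eta)/\eps}$ to this integral. Hence $V\cdot\int_{\partial\Theta}|\nabla\widetilde\bu_\eps|^2\,\bn>0$. This contradicts \eqref{eq:force}.

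\medskip
\textsc{Step 3.} \emph{The conclusion.}

By Lemma \ref{lem:force}, $\bu_\eps:=\widetilde\bu_\eps(\eps^{-1}\,\cdot\,)$ solves \eqref{Se} and has the required signs. The limits $\bw$ found in Step 1 solve \eqref{Sinf}. They have the same signs, because $\|\bw\circ g-\bW\|\le\delta$. Finally, let $a\to\sd_*$ along a sequence of admissible levels, slowly enough as $\eps\to0$. The constants in \eqref{eq:upper} do not depend on $a$, so $(iii)$ is preserved, and $\sd(x_\eps)\to\sd_*$.
\end{proof}

Corollary \ref{cor:entire} follows by taking $\bw_\Lambda:=\bw\circ g$ and letting $\delta\to0$.

\section{Nondegenerate solutions with many nodal domains}\label{sec:nodal}

It remains to find a nondegenerate solution with enough nodal domains to use all the phases. Let $U$ be the positive radial solution of \eqref{eq:W}. We need the following result; see \cite[Theorem 1.1 and Section 2]{AMW}.

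\begin{theorem}[\cite{MPW,AMW}]\label{thm:mpw}
Let $N\ge2$, $p\in(2,2^*)$ and $K\ge7$. There is a sequence of nondegenerate nonradial solutions $W_n$ of \eqref{eq:W}, invariant under the rotation by $2\pi/K$ in the $(x_1,x_2)$-plane, such that
\[
\Big\|W_n-\sum_{y\in P_n}\sigma_yU(\,\cdot\,-y)\Big\|_\infty\to0.
\]
The set $P_n$ lies in that plane and consists of the following points.
\begin{itemize}
\item The points $z_h$ that divide each side of a regular $K$-gon, centered at $0$ and with vertex $z_0=R\mathbf e_1$, into an even number of segments of length $\bar L$. They are numbered consecutively and have sign $(-1)^h$.
\item The points $y_j:=(R-jL)\mathbf e_1$, $1\le j\le n_1$, and their images under the rotations. They have sign $+1$.
\end{itemize}
As $n\to\infty$, one has $L\to\infty$, $n_1\to\infty$, $\bar L/L\to1$ and $R-n_1L=\bar L/(2\sin\frac\pi K)$.
\end{theorem}

\begin{lemma}\label{lem:nodal}
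For large $n$, $W_n>0$ on the half-hyperplane $\{x_2=0,\ x_1\ge0\}$. Consequently, $W_n$ has at least $K$ negative nodal domains.
\end{lemma}

\begin{proof}
The rotated copies of the half-hyperplane divide $\rn$ into $K$ wedges, and each wedge contains points where $W_n<0$. So the second assertion follows from the first. Put $\vartheta:=\pi/K$ and $y_0:=z_0$.

\medskip
\textsc{Step 1.} \emph{Reduction to Gaussian sums.}

The points of $P_n$ are at mutual distance at least $(1-o(1))L$. For each $s<1$, the comparison principle gives $|W_n|\le C_s\sum_ye^{-s|x-y|}$. Hence there is $\kappa>0$ such that, uniformly in $y\in P_n$,
\[
\big||W_n|^{p-2}W_n\,\mathbf 1_{V_y}-\sigma_yU^{p-1}(\,\cdot\,-y)\big|\le o(1)\,e^{-(1+\kappa)|x-y|},
\]
where $V_y$ is the Voronoi cell of $y$. Convolving with $G$ and adding, we obtain, uniformly in $x$,
\[
W_n(x)=\sum_{y\in P_n}(\sigma_y+o(1))\,U(x-y).
\]
Let $x=(s,0,x'')$ with $s\ge0$. The negative points are at distance at least $\bar L\cos\vartheta$ from $x$. If $x$ is within $L/4$ of a point of $P_n$, that point is positive and its term dominates. Otherwise we may replace $U$ by a constant multiple of $G$. Now $G$ is a superposition of Gaussians with positive weights. So it suffices to find $c>0$ such that, for large $n$, all $s\ge0$ and all $t>0$,
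\begin{equation}\label{eq:gauss}
\sum_{y\in P_n}\sigma_y\varphi(y)\ge c\,\Sigma_-,\qquad\text{where }\varphi(y):=e^{-t|y-s\mathbf e_1|^2},\quad\Sigma_-:=\sum_{h\text{ odd}}\varphi(z_h).
\end{equation}
We check this along an arbitrary sequence $(s_n,t_n)$, passing to subsequences as needed. Rescale so that $\bar L=1$, and put
\[
\Sigma_0:=\sum_{j\ge0}\varphi(y_j),\qquad\mu:=\max_h\varphi(z_h),\qquad a:=R-s,\qquad\beta:=-2ta.
\]

\medskip
\textsc{Step 2.} \emph{The case $\Sigma_0/\mu\to\infty$.}

A disc centered at $s\mathbf e_1$ contains at most $C$ times as many negative points as points $y_j$. Indeed, suppose it has radius $r$ and contains a negative point. If $a>0$, then $r\ge\max\{1,a\}\cos\vartheta$. The disc then contains at most $C\min\{r,n_1\}$ negative points and at least $c\min\{r,n_1\}$ points $y_j$. If $a\le0$, the same bounds hold with $r+a+1$ in place of $r$. Integrating over the superlevel sets of $\varphi$ gives $\Sigma_-\le C\Sigma_0$.

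Along each side of the polygon, $\varphi$ is unimodal. So $|\sum_h(-1)^h\varphi(z_h)|\le C\mu$. The left-hand side of \eqref{eq:gauss} is therefore at least $\Sigma_0/2$, and we are done.

\medskip
\textsc{Step 3.} \emph{The case $\Sigma_0\le C\mu$.}

Now $a$ is bounded above, since otherwise arbitrarily many $y_j$ would be closer to $s\mathbf e_1$ than the polygon is. We have
\[
\varphi(y)/\varphi(z_0)=\exp\big(-t|y-z_0|^2-\beta(R-y\cdot\mathbf e_1)\big).
\]
So $t+|\beta|$ is bounded away from $0$, because $n_1\to\infty$.

Suppose $t+|\beta|\to\infty$. Then $\Sigma_-=o(\Sigma_0)$, which implies \eqref{eq:gauss}. For $a\le0$ this follows from the last formula. For $a>0$ we have $t\to\infty$. Some $y_j$ is within $\frac12+o(1)$ of $s\mathbf e_1$, while all negative points are at distance at least $\cos\vartheta>0.9$, and the claim follows again.

Otherwise $(t,\beta)$ converges to a nonzero limit, which we denote in the same way. By dominated convergence, $\Sigma_-/\varphi(z_0)$ is bounded. It is then enough to show that
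\[
T:=\sum_{h\in\mathbb Z}(-1)^hg_h+\sum_{j\ge1}p_j>0,\qquad\text{where }g_h:=e^{-th^2-\beta|h|\sin\vartheta},\quad p_j:=e^{-tj^2-\beta j}.
\]
If $\beta\ge0$, the first sum is already positive. Indeed, a Gaussian sequence and the sequence $e^{-\beta|h|\sin\vartheta}$, $\beta>0$, have positive Fourier series, and so does their product.

If $\beta<0$, then $t>0$, $\beta=-2ta$ with $a>0$, and $p_j\ge g_j$. Using this for odd $j$, we get
\[
T\ge\sum_{h\ge0}(-1)^hg_h+\sum_{j\ge2\text{ even}}p_j.
\]
If $g_1\le1$, the sequence $(g_h)_{h\ge0}$ is nonincreasing and $T>0$. If $g_1>1$, the alternating sum is at least $-\max_hg_h$, by unimodality. In this case $a\cos\vartheta>\frac12\cot\vartheta>1$. There is an even $j\ge2$ with $|j-a|\le1$, and it satisfies
\[
p_j\ge e^{t(a^2-1)}>e^{ta^2\sin^2\vartheta}\ge\max_hg_h.
\]
So $T>0$ again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $K:=\max\{7,2\ell\}$, and let $W:=W_n$ with $n$ large. Assign the phase $(1,+)$ to all positive nodal domains of $W$. By Lemma \ref{lem:nodal}, the negative nodal domains can be distributed among the other $2\ell-m-1$ phases so that every phase is used. This defines a coloring $\bW$.

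No component $W_i$ is radial about any point $x_0$. Otherwise, for every infinitesimal rotation $Y$ about $x_0$, the function $YW$ would vanish on an open set. It solves the linearized equation, so it would vanish identically by unique continuation, and $W$ would be radial.

The functions that are radial about some point form a closed subset of $H^1(\rn)$. Choose $\delta$ smaller than the distance from each $W_i$ to this set. Then Theorem \ref{thm:profiles} gives $(i)$--$(iv)$.
\end{proof}

\end{document}
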